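\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}

\begin{document}

\title[Quantum groups and Bratteli diagrams]{Quantum groups, Bratteli diagrams and Fuss-Catalan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\bf Abstract.} We compute the representation category of the quantum automorphism group of any tower of finite dimensional $C^*$-algebras, for any faithful state admitting conditional expectations. It consists of Fuss-Catalan diagrams labelled by a quotient of the Bratteli diagram. When the state is arbitrary, the quantum automorphism groups of inclusions are exactly the finitely presented compact quantum groups. The same holds for the quantum automorphism groups of quantum graphs.

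\section*{Introduction}

Consider an inclusion $B\subset D$ of finite dimensional $C^*$-algebras and a faithful state $\varphi$ on $D$. Its quantum symmetries are described by a Hopf algebra $A_{aut}(B\subset D,\varphi)$, introduced by Banica in \cite{fc} after the work of Wang \cite{wang}. The main theorem of \cite{fc} identifies its category of corepresentations with the completion of the Fuss-Catalan category of Bisch and Jones \cite{bj}. It assumes that $\varphi$ is a $(\beta,\omega)$-form, which means three things: $\varphi$ has scalar index on $B$, it has scalar index on $D$, and it is preserved by a conditional expectation onto $B$. A given inclusion has at most one such trace, and has none unless $\dim B$ divides $\dim D$.

Several related cases have been understood since. For $B=\C$ and arbitrary $\varphi$ there is a free product decomposition, see De Commer, Freslon and Yamashita \cite{dfy}. Free wreath products, which act on tensor product inclusions, are treated by Fima and Pittau \cite{fp} and by Tarrago and Wahl \cite{tw}. Longer towers appear in Bhowmick, Goswami and Skalski \cite{bgs}, and there are decomposition results for trees \cite{trees} and for regular quantum trees \cite{fw}.

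In this paper we settle what happens when the three assumptions are removed.

The first main result (theorem 3) removes the two index assumptions, for towers of any length. It applies in particular to every inclusion with every faithful trace. From the Bratteli diagram and the state we compute a finite weighted graph $\Gamma$. The intertwiners are then the Fuss-Catalan diagrams with regions labelled by vertices of $\Gamma$. The irreducible corepresentations are indexed by closed walks on $\Gamma$, and we find their fusion rules and dimensions. The theorem of \cite{fc} is the case where $\Gamma$ is a segment with two edges, and its assumptions turn out to be necessary for its conclusion (theorem 4). The proofs occupy \S 2 -- \S 4. They rely on the graph Temperley-Lieb categories of Morrison and Walker \cite{mw}, and on the representations of these studied by Ferrer and Hern\'andez Palomares \cite{fh}.

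The second main result (theorem 5, in \S 5) removes the remaining assumption. The Hopf algebras $A_{aut}(B\subset D,\varphi)$ are then exactly the finitely presented compact ones, and all of them already occur for the inclusions $M_n\subset M_n\otimes M_n$. In particular there is no effective description of the intertwiners for all states: for a suitable state, their dimensions form a non-computable sequence (theorem 6).

We end with an application (\S 6). Brannan, Gromada, Matsuda, Skalski and Wasilewski proved in \cite{frucht} that every finite quantum group is the quantum automorphism group of a quantum graph, and left open the case of compact matrix quantum groups. We show that the quantum groups which occur are exactly the finitely presented ones, of Kac type if the quantum graph is required to be tracial.

\section{Preliminaries}

States are faithful, inclusions are unital and corepresentations are finite dimensional. A Hopf $*$-algebra is called compact if it is spanned by the coefficients of its unitary corepresentations. These are the algebras of representative functions on compact quantum groups, and the Hopf $C^*$-algebras of \cite{fc} are obtained from them by taking enveloping $C^*$-algebras. See \cite{dk}, \cite{nt}, \cite{wo1}. ``Finitely presented'' will mean finitely presented as an algebra.

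A compact Hopf $*$-algebra, with antipode $\kappa$, has a Woronowicz character $f_1$. For any unitary corepresentation $V$ the operator $\rho_V=(\id\otimes f_1)V$ is positive, invertible, commutes with $\End(V)$, and satisfies
$$(\id\otimes\kappa^2)V=\rho_VV\rho_V^{-1}\hskip 2cm \rho_{V\otimes W}=\rho_V\otimes\rho_W$$
The form $\Tr(\rho_V\,\cdot)$ is invariant under the coaction $x\mapsto V(x\otimes 1)V^*$. Kac type means that all $\rho_V$ are equal to $1$, or equivalently that $\kappa^2=\id$.

Let $D$ be a finite dimensional $C^*$-algebra with a state $\varphi$ and scalar product $\langle x,y\rangle=\varphi(y^*x)$. Write $m$ for the multiplication and $u$ for the unit. If $b$ runs over an orthonormal basis of $D$, pairing with $y\otimes z$ shows that
\begin{equation}\label{mstar}
m^*(x)=\sum b\otimes b^*x=\sum xb\otimes b^*
\end{equation}
The state is a $\delta$-form if $mm^*=\delta^21$, that is, if its index $\sum bb^*$ equals $\delta^21$.

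A $\varphi$-preserving coaction $\alpha:D\to D\otimes A$ on the $*$-algebra $D$ is the same as a unitary corepresentation $v$ on $D$ having $m$ and $u$ as intertwiners (\cite{aut}, \cite{fc}). Its fixed point algebra is $\Hom(1,v)$. A subspace is invariant if and only if its orthogonal projection is in $\End(v)$.

Given operators $T_1,\ldots,T_k$ on $D$, let $A(D,\varphi;T_1,\ldots,T_k)$ be the $*$-algebra generated by the coefficients of a unitary matrix $v$, with the relations
$$m\in\Hom(v^{\otimes 2},v)\hskip 1cm u\in\Hom(1,v)\hskip 1cm T_i\in\End(v)$$
This is a compact Hopf $*$-algebra, universal for $\varphi$-preserving coactions commuting with the $T_i$. It is finitely presented by construction. The span of the coefficients of $v$ is $*$-stable, so they generate it as an algebra. By Woronowicz's duality theorem \cite{wo2}, the spaces $\Hom(v^{\otimes r},v^{\otimes s})$ form the smallest tensor $*$-category containing $m,u,T_1,\ldots,T_k$.

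For a tower $B_\bullet=(\C=B_0\subset B_1\subset\ldots\subset B_k=D)$ of $C^*$-algebras, with $k\geq 1$ and with orthogonal projections $e_i:D\to B_i$, we put
$$A_{aut}(B_\bullet,\varphi)=A(D,\varphi;e_1,\ldots,e_k)$$
For $k=2$ this is $A_{aut}(B\subset D,\varphi)$, with $B=B_1$.

We call $\varphi$ {\em adapted} if each $e_i$ is a $B_i$-bimodule map. Let $\sigma$ be the automorphism of $D$ given by $\varphi(xy)=\varphi(y\sigma(x))$. The adjoints of the left and right multiplications by $b$ are the left multiplication by $b^*$ and the right multiplication by $\sigma(b^*)$. So $\varphi$ is adapted as soon as $\sigma(B_i)=B_i$ for all $i$. In particular every trace is adapted. For $k=2$, a $(\beta,\omega)$-form is an adapted state which is a $\beta$-form on $B$ and a $\beta\omega$-form on $D$.

Finally, for a $C^*$-subalgebra $B$ with projection $e$ we define
\begin{equation}\label{Phi}
\Phi_B(z)=\sum bzb^*=m(m\otimes 1)(e\otimes z\otimes 1)m^*u
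\end{equation}
where $b$ runs over an orthonormal basis of $B$, and $z\in D$ is viewed on the right as a map $\C\to D$. The second expression shows that if a coaction preserves $\varphi$ and $B$, then its fixed point algebra is stable under $\Phi_B$. It is of course stable under $e$ too.

\section{The Fuss-Catalan category of a graph}

Let $\Gamma$ be a finite graph without loops or multiple edges, with a weight $d(a)>0$ on each edge $a$. A walk is a sequence of vertices $w=(X_0,\ldots,X_n)$, with $n\geq 0$, in which consecutive vertices are adjacent. Once its origin is known, it can be written as a word in the edges. The reversed walk is denoted $\bar w$.

Let $w,w'$ be walks with the same origin and the same end. A diagram from $w$ to $w'$ is a Temperley-Lieb diagram with regions labelled by vertices, in such a way that one reads $w$ along the top and $w'$ along the bottom. Each string is colored by the edge joining the labels on its two sides. Linear combinations of diagrams are composed by stacking, tensored by juxtaposition and adjoined by reflection, and a circle of color $a$ counts for $d(a)$.

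This is the $2$-category $TL_\Gamma$ of \cite{mw}, \cite{fh}. It is presented by the semicircles $c_{XY}:(X)\to(X,Y,X)$ and their adjoints, with the relations
\begin{equation}\label{rel}
(c_{XY}^*\otimes 1)(1\otimes c_{YX})=1\hskip 2cm c_{XY}^*c_{XY}=d(XY)1
\end{equation}
Closing up an endomorphism $x$ gives a number $\tr(x)$. A morphism $x$ is negligible if $\tr(yx)=0$ for all $y$. The negligible morphisms form a tensor ideal, and we write $T_\Gamma$ for the quotient. Completing a category means adding direct sums and images of idempotents.

We say that the weights are {\em allowed} if for each edge $a$ either $d(a)=2\cos(\pi/N_a)$ with $N_a\geq 3$ an integer, or $d(a)\geq 2$, in which case we put $N_a=\infty$. Let $P_n$ be the polynomials given by $P_0=1$, $P_1=x$ and $P_{n+1}=xP_n-P_{n-1}$.

The diagrams between walks on a single edge $a$ are ordinary Temperley-Lieb diagrams, for which we recall the following facts (\cite{jones}, \cite{wenzl}, \cite[chapter XII]{turaev}). If $\tr(x^*x)\geq 0$ for all $x$, then the weight is allowed. If the weight is allowed, then for $0\leq n\leq N_a-2$ the walk $a^n$, from either end of $a$, carries a Jones-Wenzl projection $f_n$. It is killed by every semicircle, its rotation is again $f_n$, and its trace is $P_n(d(a))>0$. Modulo negligibles we have $f_i\otimes f_j\simeq\bigoplus f_l$, with sum over
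\begin{equation}\label{cg}
l\equiv i+j\ \ (\mathrm{mod}\ 2)\hskip 1cm |i-j|\leq l\leq\min(i+j,\,2N_a-4-i-j)
\end{equation}
When $N_a=\infty$ this holds without taking the quotient.

Any walk is uniquely a product of runs, $w=a_1^{n_1}\ldots a_r^{n_r}$, with $n_j\geq 1$ and $a_j\neq a_{j+1}$. We call it {\em admissible} if $n_j\leq N_{a_j}-2$ for all $j$. In this case we put
$$r_w=f_{n_1}\otimes\ldots\otimes f_{n_r}$$
The next result is the usual description of a free product, as in \cite{bj}, \cite{valv}.

\begin{theo}
Assume that the weights are allowed. The completion of $T_\Gamma$ is semisimple. Its simple objects are the $r_w$ with $w$ admissible, they are pairwise non-isomorphic, and $\overline{r_w}=r_{\bar w}$.

Let $w,w'$ be composable admissible walks. If $w=w_1a^i$ and $w'=a^jw_2$, where $a^i$ and $a^j$ are runs on the same edge, then
$$r_w\otimes r_{w'}\simeq\delta_{ij}\,(r_{w_1}\otimes r_{w_2})\oplus\bigoplus_l r_{w_1a^lw_2}$$
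with sum over the $l>0$ satisfying \eqref{cg}. Otherwise $r_w\otimes r_{w'}=r_{ww'}$.

If all weights are at least $2$, then $T_\Gamma=TL_\Gamma$.
\end{theo}

\begin{proof}
Let $x$ be a diagram from $w$ to $w'$, both admissible. If some string has both ends on the same row, then some string joins two neighboring points. These have the same color, so they lie in the same run, and $r_{w'}xr_w=0$. If there is no such string, then $w=w'$ and $x=1$. Also $\tr(r_w)=\prod P_{n_j}(d(a_j))>0$, so $r_w$ is not negligible. Thus $\Hom(r_w,r_{w'})=\delta_{ww'}\C$.

The conjugate is found by rotation. The fusion rule is \eqref{cg} applied to the two runs which meet, the first term coming from $l=0$. By induction on the length, this rule shows that $r_w\otimes r_{w'}$ is a direct sum of objects $r_{w''}$. Every walk is a tensor product of walks of length one, which are admissible, so it is such a direct sum as well. This proves semisimplicity.

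If all weights are at least $2$, the same argument works in $TL_\Gamma$. This category is then semisimple and its simple objects have nonzero trace, so no nonzero morphism is negligible.
\end{proof}

Assume now that $\Gamma$ is {\em graded of height $k$}. By this we mean that the vertices have levels $0,\ldots,k$, that level $0$ consists of a single root $o$, that edges join consecutive levels, and that every vertex lies on an ascending walk from $o$ to level $k$. A {\em tent} is a walk which ascends from $o$ to level $k$ and then descends to $o$, not necessarily by the same route. With $\Omega$ the direct sum of all tents, we define the Fuss-Catalan category of $\Gamma$ by
$$FC_\Gamma(r,s)=\Hom_{T_\Gamma}(\Omega^{\otimes r},\Omega^{\otimes s})$$
This space is spanned by the $k$-colored Fuss-Catalan diagrams between $2kr$ and $2ks$ points, with regions labelled by vertices of $\Gamma$. When $\Gamma$ is a segment the labels are forced, and we get the category of \cite{bj}, modulo negligibles.

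Every closed walk at $o$ is a subobject of a product of tents. Indeed, at each peak we can insert a trip up to level $k$ and back by the same route, and at each valley a trip down to $o$ and back. The corresponding nested semicircles give a nonzero multiple of an isometry. So for allowed weights, the simple objects of the completion of $FC_\Gamma$ are the $r_w$ with $w$ admissible and closed at $o$.

\section{Towers of finite dimensional $C^*$-algebras}

Let $\varphi$ be an adapted state on a tower $B_\bullet$, and let $\Lambda$ be the Bratteli diagram. Its vertices $x$ of level $i$ correspond to the minimal central projections $1_x$ of $B_i$. Since $\Lambda$ may have multiple edges, its walks are sequences of arrows, that is, of oriented edges. A {\em path} is an ascending walk starting at the root.

For $x$ of level $i$ and $y$ of level $i+1$, the algebra $1_x1_y(B_i'\cap B_{i+1})$ is a full matrix algebra, whose size is the number of edges from $x$ to $y$. The bimodule map $e_i$ sends it into $\C 1_x$, by the faithful positive form $\varphi/\varphi(1_x)$. We diagonalize this form, index its eigenvectors by the arrows $\eps:x\to y$, and call the eigenvalues $t(\eps)$. For the reversed arrows we put
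$$t(\bar\eps)=t(\eps)^{-1}$$
and we extend $t$ multiplicatively to walks. If $\varphi$ is a trace, with value $\tau_x$ on the minimal projections of the block $x$, then $t(\eps)=\tau_y/\tau_x$ for every arrow $\eps:x\to y$.

These eigenvectors give a path model for the tower. The algebra $B_i$ has matrix units $[p,q]$, indexed by pairs of paths of length $i$ with the same end, and $[p,q]=\sum_\eps[p\eps,q\eps]$. The bimodule property gives the first formula below, and the second follows by iteration.
\begin{equation}\label{path}
e_i[p\eps,q\eta]=\delta_{\eps\eta}\,t(\eps)[p,q]\hskip 2cm\varphi[p,q]=\delta_{pq}\,t(p)
\end{equation}

Consider the following operator on functions on the vertices of $\Lambda$, the sum being over all arrows leaving $x$, ascending or descending.
$$(Lf)(x)=\sum_{\eps:x\to y}t(\eps)f(y)$$
Let $Z$ be the smallest algebra of functions which contains the indicators of the levels and is stable under $L$. It consists of the functions which are constant on the classes of a certain partition. For classes $X,Y$, the number
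$$t(X,Y)=\sum_{y\in Y}\ \sum_{\eps:x\to y}t(\eps)$$
is therefore independent of $x\in X$. The partition is found by color refinement: start with the levels, and split classes according to the values of these sums until nothing changes.

The {\em reduced diagram} $\Gamma$ of $(B_\bullet,\varphi)$ has these classes as vertices. Two classes are adjacent if an edge of $\Lambda$ joins them, and the weight is
$$d(XY)=\sqrt{t(X,Y)\,t(Y,X)}$$
This graph is graded of height $k$.

\begin{theo}
The weights of $\Gamma$ are allowed. There is a faithful tensor $*$-functor from $FC_\Gamma$ to Hilbert spaces, which sends $\Omega$ to $D$ and whose image contains $m,u,e_1,\ldots,e_k$.
\end{theo}

\begin{proof}
We use the representation on walks of \cite{graph}, \cite{dy}, \cite{fh}. For a walk $w$ on $\Gamma$, let $H(w)$ be the Hilbert space having as orthonormal basis the walks on $\Lambda$ which lie over $w$. Operators preserving the origins and the ends of walks can be tensored, by concatenation. Define $H(c_{XY})$ by
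$$x\mapsto\left(\frac{t(Y,X)}{t(X,Y)}\right)^{1/4}\sum_{y\in Y}\ \sum_{\eps:x\to y}t(\eps)^{1/2}\,\eps\bar\eps$$
The first relation in \eqref{rel} follows from $t(\eps)t(\bar\eps)=1$, and the second from the definition of $d$. So $H$ is a $*$-functor on $TL_\Gamma$.

Let $z$ be a morphism with source $w$, and let $C$ be the image of the nested semicircles with target $w\bar w$. Then
$$\tr(z^*z)1=C^*(H(z)^*H(z)\otimes 1)C$$
Thus $\tr(z^*z)\geq 0$, and the weights are allowed. If $z$ is negligible we get $(H(z)\otimes 1)C=0$, hence $H(z)=0$ by \eqref{rel}. Conversely, if $H(z)=0$ then $\tr(yz)1=C^*(H(yz)\otimes 1)C=0$ for all $y$. So $H$ induces a faithful functor on $T_\Gamma$.

The root is alone in its class, so $H(\Omega^{\otimes r})=H(\Omega)^{\otimes r}$. The basis of $H(\Omega)$ consists of the walks $p\bar q$, where $p,q$ are paths of length $k$ with the same end. By \eqref{path} we have a unitary
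\begin{equation}\label{ident}
H(\Omega)\to D\hskip 2cm p\bar q\mapsto t(q)^{-1/2}[p,q]
\end{equation}
With this identification,
$$u=\sum_pt(p)^{1/2}\,p\bar p\hskip 2cm m(p\bar q\otimes p'\bar q')=\delta_{qp'}\,t(\bar q)^{1/2}\,p\bar q'$$
Also, if $p,q$ are paths of length $i$ and $\mu,\nu,\xi$ denote ascending walks from level $i$ to level $k$, then
$$e_i(p\mu\bar\nu\bar q)=\delta_{\mu\nu}\,t(\mu)^{1/2}\sum_\xi t(\xi)^{1/2}\,p\xi\bar\xi\bar q$$
In all three formulae, each nonzero component $H(w)\to H(w')$ is a scalar multiple of the image of a diagram made of vertical strings and nested semicircles.
\end{proof}

\section{Quantum automorphism groups of towers}

For an edge $a$ of $\Gamma$, let $\Lambda_a$ be the adjacency matrix of the graph obtained from $\Lambda$ by keeping only the edges which lie over $a$.

\begin{theo}
Let $\varphi$ be an adapted state on a tower $B_\bullet$, with reduced diagram $\Gamma$. Then the corepresentation category of $A_{aut}(B_\bullet,\varphi)$ is the completion of $FC_\Gamma$, and
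$$\Hom(v^{\otimes r},v^{\otimes s})\simeq FC_\Gamma(r,s)$$
The irreducible corepresentations are the $r_w$, where $w=a_1^{n_1}\ldots a_l^{n_l}$ runs over the admissible closed walks at the root. Their conjugates and fusion rules are those in theorem 1, and
$$\dim r_w=\big(P_{n_1}(\Lambda_{a_1})\ldots P_{n_l}(\Lambda_{a_l})\big)_{oo}$$
\end{theo}

\begin{proof}
By theorem 2 and Woronowicz's duality, every intertwiner is in the image of $H$. We have to prove that the image of every labelled diagram is an intertwiner. We first deal with the labels, then with the strings.

(I) {\em For every class $X$, the projection $1_X=\sum_{x\in X}1_x$ is fixed.}

Identify the functions on the vertices of level $i$ with the center of $B_i$. Let $Z'$ be the algebra of functions whose restriction to each level is fixed by the coaction. It contains the indicators of the levels, so it is enough to show that it is stable under $L$.

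Let $z\in Z'$ be supported on level $i$. By \eqref{path}, the part of $Lz$ on level $i-1$ is $e_{i-1}(z)$, which is fixed. For the part on level $i+1$ we compute \eqref{Phi} in the orthonormal bases $t(q)^{-1/2}[p,q]$. The element $g=\Phi_{B_i}(1)$ is fixed, and it is the strictly positive function
$$g(x)=\sum_{q\text{ ending at }x}t(q)^{-1}$$
In the same way, for $z'$ in the center of $B_i$, the element $\Phi_{B_{i+1}}(z')$ is the function on level $i+1$ given by
$$y\mapsto\sum_{x\text{ of level }i}\ \sum_{\eps:x\to y}t(\eps)^{-1}g(x)z'(x)$$
So the part of $Lz$ on level $i+1$ is $\Phi_{B_{i+1}}(g^{-1}z)$, which is fixed.

(II) {\em The image of a diagram in $FC_\Gamma(r,0)$ is an intertwiner.}

Let $\ell=(\ell_0,\ldots,\ell_n)$ be a sequence of levels, with steps $\pm 1$. Let $W(\ell)$ be the span of the walks $\gamma$ on $\Lambda$ having these levels. Let $M(\ell)$ be the span of the triples $(p,\gamma,q)$, where $p$ and $q$ are paths leading to the origin and to the end of $\gamma$. This is a $B_{\ell_0}$--$B_{\ell_n}$ bimodule, the matrix units acting on $p$ and on $q$. If $\ell$ ends at $i$ and $\ell'$ starts at $i$, we have a bimodule isomorphism
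$$M(\ell)\otimes_{B_i}M(\ell')\simeq M(\ell\ell')\hskip 1cm (p,\gamma,q)\otimes(p',\gamma',q')\mapsto\delta_{qp'}(p,\gamma\gamma',q')$$
A map $W(\ell)\to W(\ell')$ preserving origins and ends induces a bimodule map $M(\ell)\to M(\ell')$. This is compatible with compositions and tensor products.

We identify $M(i)$ with $B_i$, and both $M(i,i+1)$ and $M(i+1,i)$ with $B_{i+1}$, by
$$(p,x,q)\mapsto[p,q]\hskip 8mm (p,\eps,q)\mapsto[p\eps,q]\hskip 8mm (p,\bar\eps,q)\mapsto t(\eps)^{-1/2}[p,q\eps]$$
The coaction makes these into bimodules in the category of comodules. A relative tensor product of such bimodules is again one, being the cokernel of a comodule map $M\otimes B_i\otimes M'\to M\otimes M'$, and equivariant bimodule maps can be tensored. In this way every $M(\ell)$ becomes a comodule.

Two kinds of maps are equivariant. The first is the multiplication by $1_X$ on $M(i)$, by (I). The second is the map $K$ which sends a walk $\eps\bar\eps$ with origin $x$ to $t(\eps)^{1/2}x$, and kills the other walks of length two. Indeed, let $\eps,\eta$ be ascending arrows. In $M(i,i+1,i)=B_{i+1}$ we have
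$$(p,\eps\bar\eta,q)=t(\eta)^{-1/2}[p\eps,q\eta]$$
and by \eqref{path} the map induced by $K$ is $e_i$. In $M(i+1,i,i+1)=B_{i+1}\otimes_{B_i}B_{i+1}$ we have, for any path $p'$ leading to the middle vertex,
$$(p,\bar\eps\eta,q)=t(\eps)^{-1/2}[p,p'\eps]\otimes[p'\eta,q]$$
and the map induced by $K$ is the multiplication. Both maps are equivariant.

Take now $\ell=(0,1,\ldots,k,\ldots,1,0)$. Then $M(\ell)=W(\ell)=H(\Omega)$. Multiplying the $2k$ factors is a comodule map $M(\ell)\to D$, and it sends $p\bar q$ to $t(q)^{-1/2}[p,q]$, so it is the isomorphism \eqref{ident}. Thus for the concatenation $\ell^r$ of $r$ copies of $\ell$, the comodule $M(\ell^r)$ is $v^{\otimes r}$.

Consider a diagram from a product $w$ of $r$ tents to the trivial walk. Up to a scalar, its image is the projection $W(\ell^r)\to H(w)$, followed by a sequence of maps $1\otimes K\otimes 1$ which remove the strings, innermost first. The projection is a product of maps $1\otimes 1_X\otimes 1$. All these maps are equivariant, which proves (II).

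(III) {\em Conclusion.}

Let $R\in\Hom(1,v^{\otimes 2s})$ consist of $s$ nested copies of $m^*u$. If $T$ is in the image of $FC_\Gamma(r,s)$, then $T'=R^*(1^{\otimes s}\otimes T)$ is in the image of $FC_\Gamma(s+r,0)$. So $T'$ is an intertwiner, and the same holds for $T=(1^{\otimes s}\otimes T')(R\otimes 1^{\otimes r})$.

Every irreducible corepresentation occurs in some $v^{\otimes r}$, so the corepresentation category is the completion of $FC_\Gamma$, which was described in \S 2.

Finally, the image under $H$ of any object is graded by pairs of vertices of $\Lambda$. The matrix of dimensions of the components is additive for direct sums and multiplicative for tensor products. For the edge $a$ with origin $X$ it is $1_X\Lambda_a$. By \eqref{cg} and induction it is $1_XP_n(\Lambda_a)$ for $f_n$, and the dimension formula follows.
\end{proof}

As an example, let $B=\C^2$ be spanned by two complementary projections of ranks $n_1\neq n_2$ in $D=M_{n_1+n_2}$, with its trace. Then $\Gamma$ is a square, with successive weights $1,n_1,n_2,1$. Walking once around it gives an irreducible corepresentation of dimension $n_1n_2$ which is not self-conjugate.

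We can now tell, among all states, which ones give an ordinary Fuss-Catalan category.

\begin{theo}
For an arbitrary state $\varphi$ on a tower $B_\bullet$, these conditions are equivalent.

(i) The fixed point algebra $\Hom(1,v)$ is $\C$.

(ii) The state is adapted, and it restricts to a $\delta_i$-form on each $B_i$, for some $\delta_i$.

(iii) The state is adapted, and $\Gamma$ is a segment.

In this case the weights of $\Gamma$ are the numbers $\delta_i/\delta_{i-1}$.
\end{theo}

\begin{proof}
Assume (ii), and let $\chi_i$ be the indicator of level $i$. The formulae in step (I) above give $L\chi_i=\chi_{i-1}+(\delta_{i+1}/\delta_i)^2\chi_{i+1}$, terms out of range being omitted. This gives (iii) and the weights. If (iii) holds, then $FC_\Gamma(0,1)$ is spanned by one diagram, and theorem 3 gives (i).

Assume (i). Each $\Phi_{B_i}(1)$ is fixed, hence scalar, so it remains to show that $\varphi$ is adapted. Write the coaction as $x\mapsto x_0\otimes x_1$. The invariance of $\varphi$ gives $\varphi(x_0y)x_1=\varphi(xy_0)\kappa(y_1)$. Using this twice,
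$$\varphi(y\sigma(x_0))x_1=\varphi(y_0\sigma(x))\kappa(y_1)=\varphi(y\,\sigma(x)_0)\,\kappa^2(\sigma(x)_1)$$
So for any $\varphi$-preserving coaction we have
\begin{equation}\label{kappa}
(\id\otimes\kappa^2)v=\sigma v\sigma^{-1}
\end{equation}
It follows that $\rho_v^{-1}\sigma$ is in $\End(v)$, and therefore commutes with $\rho_v$. Both $\rho_v$ and $\sigma$ are algebra automorphisms, since $f_1$ is a character, and both are positive operators, since $\langle\sigma(x),x\rangle=\varphi(xx^*)$. Thus $\partial=\log(\rho_v^{-1}\sigma)$ is a derivation belonging to $\End(v)$. Applying $m(\partial\otimes 1)$ to the two sums in \eqref{mstar} we get
$$cx=\partial(x)\Phi_D(1)+xc\hskip 15mm\text{where}\quad c=m(\partial\otimes 1)m^*u$$
The element $c$ is fixed, hence scalar, and so $\partial=0$. Thus $\sigma=\rho_v$ commutes with each $e_i$, and $\varphi$ is adapted.
\end{proof}

For $k=2$, condition (ii) says that $\varphi$ is a $(\beta,\omega)$-form, and the weights are $\beta$ and $\omega$. We recover theorem 4 of \cite{fc}, together with its converse. When $\beta<2$ or $\omega<2$, the Fuss-Catalan category there has to be taken modulo negligibles, as the case $B=D=\C$ already shows.

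\section{Arbitrary states}

We now drop the assumption that $\varphi$ is adapted.

\begin{theo}
For a compact Hopf $*$-algebra $A$, these conditions are equivalent.

(i) $A$ is finitely presented.

(ii) $A\simeq A_{aut}(B_\bullet,\varphi)$ for some tower and some state.

(iii) $A\simeq A_{aut}(M_n\otimes 1\subset M_n\otimes M_n,\varphi)$ for some $n$ and some state.

In (iii), with $n$ depending only on $A$, the state can be taken arbitrarily close to a fixed $(\beta,\beta)$-form, which is the trace if $A$ is of Kac type.
\end{theo}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i). We construct a coaction of $A$ which is determined by $B$ and its fixed point algebra, and then a state which forces this algebra to be fixed.

Choose a unitary corepresentation $X$ whose coefficients generate $A$ as an algebra. Finite presentability does not depend on the finite generating set, so for some $l\geq 1$ the relations of degree at most $l$ between these coefficients present $A$. Put
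$$V_0=1\oplus X\oplus\ldots\oplus X^{\otimes l}\hskip 2cm R=\End(V_0\otimes V_0)$$
Fix $s\geq\max(6,\dim R)$, let $V=V_0\otimes\C^s$ be the sum of $s$ copies of $V_0$, and let $n=\dim V$. We take $D=M_n\otimes M_n$ and $B=M_n\otimes 1$, with the coaction
$$\gamma(x)=V_{13}V_{23}(x\otimes 1)V_{23}^*V_{13}^*$$
It preserves $B$. Its fixed point algebra is, after reordering the factors,
$$F=\End(V\otimes V)=R\otimes M_s\otimes M_s$$

Put $\rho=\rho_V/\Tr(\rho_V)$ and $\lambda=\Tr(\rho^{-1})$. The matrix $Q_0=\rho\otimes\rho$ commutes with $F$, and $\gamma$ preserves the state $\varphi_0=\Tr(Q_0\,\cdot)$. This is a $(\beta,\beta)$-form, with $\beta^2=\lambda$. Write $\Tr_1,\Tr_2$ for the partial traces over the first and the second factor of $D$, and $e_{ij}$ for the matrix units of $M_n$. The elements $e_{ij}\rho^{-1/2}\otimes 1$ form an orthonormal basis of $B$ for $\varphi_0$. The projection $E$ onto $B$ and the map $\Phi=\Phi_B$ are given by
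$$E(x)=\Tr_2(x(1\otimes\rho))\otimes 1\hskip 15mm\Phi(x)=1\otimes\Tr_1((\rho^{-1}\otimes 1)x)$$
By \S 1, both preserve $F$.

(I) {\em Let $\alpha$ be a coaction on $D$ of a compact Hopf $*$-algebra $A'$, whose coefficients generate $A'$. Assume that $\alpha$ preserves $B$ and fixes $F$ pointwise. Then any morphism $\theta:A'\to A$ with $(\id\otimes\theta)\alpha=\gamma$ is an isomorphism.}

Let the first basis vector $\xi$ of $\C^n$ lie in a copy of the summand $1$ of $V_0$. Let $\alpha_B$ be the restriction of $\alpha$ to $B\simeq M_n$. It fixes $e_{11}$, because $e_{11}\otimes 1\in F$. Therefore
$$U=\sum_i\alpha_B(e_{i1})(e_{1i}\otimes 1)\in M_n\otimes A'$$
is unitary, fixes $\xi$, and satisfies $\alpha_B(x)=U(x\otimes 1)U^*$. Since $V$ fixes $\xi$, we have $(\id\otimes\theta)U=V$. In particular $\theta$ is surjective.

The maps $\xi\otimes 1$ and $1\otimes\xi$ intertwine $U$ with $U\otimes U=U_{13}U_{23}$, and likewise for $V$. So the operator
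$$w=(\xi\otimes 1)(1\otimes\xi)^*=\sum_ie_{1i}\otimes e_{i1}$$
commutes with $U\otimes U$ and belongs to $F$. We have $w(x\otimes 1)w^*=e_{11}\otimes x$, so $B$ and $w$ generate the $*$-algebra $D$. The $*$-homomorphisms $\alpha$ and $x\mapsto(U\otimes U)(x\otimes 1)(U\otimes U)^*$ agree on $B$ and on $w$, so they are equal. Thus $U\otimes U$ commutes with $F$. Composing with $1\otimes\xi$ and its adjoint, we get
$$\End(V)\subset\End(U)\hskip 15mm\Hom(V\otimes V,V)\subset\Hom(U\otimes U,U)$$
By the first inclusion, $U$ is a sum of $s$ copies of a matrix $1\oplus U_1\oplus\ldots\oplus U_l$, with $U_j$ acting on the space of $X^{\otimes j}$. The second inclusion, applied to the identity maps $X^{\otimes j}\otimes X\to X^{\otimes(j+1)}$ extended by zero, gives $U_j=U_1^{\otimes j}$.

Consider a noncommutative polynomial of degree at most $l$ which vanishes on the coefficients of $X$. Its values at $X$ and at $U_1$ are $(\psi\otimes\id)V$ and $(\psi\otimes\id)U$, for one and the same linear form $\psi$ on $M_n$. The matrices $(\id\otimes f)V$, with $f$ a linear form on $A$, make up the commutant $\End(V)'$, by the Peter-Weyl theorem. So $\psi$ vanishes on $\End(V)'$. As $U\in\End(V)'\otimes A'$, the polynomial vanishes at $U_1$.

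By the choice of $l$, there is an algebra morphism $\pi:A\to A'$ sending $X$ to $U_1$. It sends $V$ to $U$, hence $V^*=V^{-1}$ to $U^*$, and so $(\id\otimes\pi\theta)\alpha=\alpha$. Thus $\pi\theta=\id$, and $\theta$ is injective.

(II) {\em There is a selfadjoint $h\in F$ with the following properties.}

\smallskip

{\em (a) $h\in R\otimes N$, where $N\subset M_s\otimes M_s$ is the common kernel of the two partial traces.}

{\em (b) The smallest unital algebra containing $h$ and stable under $E$ and $\Phi$ is $F$.}

{\em (c) $h$ is a polynomial in $h^2$.}

\smallskip

Property (c) will only be needed in \S 6. Let $\zeta_1,\ldots,\zeta_s$ be the standard basis of $\C^s$. Let $(a_j,b_j)$, for $j=1,\ldots,s+1$, be the pairs of orthogonal unit vectors obtained by normalizing
$$(\zeta_1,\zeta_2),\ \ldots,\ (\zeta_{s-1},\zeta_s),\qquad(\zeta_1,\ \zeta_3+\ldots+\zeta_s),\qquad(\zeta_1+\zeta_2+\zeta_3,\ \zeta_5-\zeta_6)$$
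The $2s+2$ vectors $a_j\otimes b_j$ and $b_j\otimes a_j$ are orthonormal. Let $S_j$ be the operator which exchanges $a_j\otimes b_j$ and $b_j\otimes a_j$, and vanishes on their orthogonal complement. Then $S_j\in N$, and the $S_j^2$ are pairwise orthogonal projections. Both partial traces of $S_j^2$ are equal to the projection $\Pi_j$ onto the span of $a_j$ and $b_j$.

The $\Pi_j$ generate $M_s$. Indeed, the first $s-1$ of them generate the diagonal matrices, the entries of $\Pi_s$ with both indices at least $3$ are nonzero, and so are the entries of $\Pi_{s+1}$ with both indices at most $3$.

Choose selfadjoint $h_1,\ldots,h_{s+1}\in R$ which together with $1$ span $R$. By adding scalars, we make them positive and invertible, with pairwise disjoint spectra. Put
$$h'=\sum_jh_j\otimes S_j$$
This satisfies (a). All the elements $1\otimes S_j^2$ and $h_j\otimes S_j^2$ are polynomials in $h'^2$. Now $\rho$ acts trivially on the factor $\C^s$, so $E$ and $\Phi$ send $1\otimes S_j^2$ to nonzero multiples of $1\otimes\Pi_j\otimes 1$ and $1\otimes 1\otimes\Pi_j$. These generate the simple algebra $1\otimes M_s\otimes M_s$. Multiplying $h_j\otimes S_j^2$ by this algebra on both sides we get $h_j\otimes M_s\otimes M_s$. So $h'$ satisfies (b).

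Property (b) means that finitely many expressions, built from $1$ and $h$ by using products, $E$ and $\Phi$, form a basis of $F$. This is an open condition on $h\in F$. Let $\Sigma$ be the flip of $\C^s\otimes\C^s$, and put
$$h=h'+\eta\,1\otimes(\Sigma-s^{-1}1)$$
For small real $\eta$ this satisfies (a) and (b). No two of the eigenvalues $\pm 1-s^{-1}$ of $\Sigma-s^{-1}1$ add up to zero, so the polynomial $\eta\mapsto\det(h\otimes 1+1\otimes h)$ has nonzero leading coefficient. If $\eta$ is not a root, then squaring is injective on the spectrum of $h$, and (c) holds.

(III) {\em For all small $\eps>0$, the matrix $Q=Q_0(1+\eps h)$ defines a state $\varphi=\Tr(Q\,\cdot)$ such that $A_{aut}(B\subset D,\varphi)\simeq A$.}

As $h$ commutes with $Q_0$, the matrix $Q$ is positive and invertible for small $\eps$. By (a) we have $\Tr_2(Q)=\rho$. So $\varphi$ is a state which agrees with $\varphi_0$ on $B$, and its map $\Phi_B$ is still $\Phi$. Its orthogonal projection onto $B$ is
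$$e(x)=\Tr_2(xQ)\rho^{-1}\otimes 1=\sum_{ij}(1\otimes e_{ij})\,xQ\,(\rho^{-1}\otimes e_{ji})$$
which tends to $E$ as $\eps\to 0$.

Let $\alpha$ be the coaction of $A'=A_{aut}(B\subset D,\varphi)$, and let $F_\eps$ be its fixed point algebra. Since $\gamma$ fixes $h$, it preserves $\varphi$. By universality there is a morphism $\theta:A'\to A$ with $(\id\otimes\theta)\alpha=\gamma$. In particular $F_\eps\subset F$. By (I) it is enough to prove that $F_\eps=F$.

Let $E_{IJ}$ be the matrix units of $D$. The elements $E_{IJ}Q^{-1/2}$ form an orthonormal basis, so \eqref{mstar} gives
\begin{equation}\label{mQ}
m^*(x)=\sum_{IJ}E_{IJ}\otimes Q^{-1}E_{JI}x
\end{equation}
The element $q=m(1\otimes e)m^*u$ belongs to $F_\eps$. By using $\sum E_{IJ}yE_{JI}=\Tr(y)1$ we get
$$q=\sum_{ij}\Tr\big((1\otimes e_{ij})Q^{-1}\big)\,Q(\rho^{-1}\otimes e_{ji})=Q\big(\rho^{-1}\otimes\Tr_1(Q^{-1})\big)$$
By (a) again, $\Tr_1(Q^{-1})=\lambda\rho^{-1}+O(\eps^2)$. Thus $q=\lambda(1+\eps h)+O(\eps^2)$, and the element
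$$h_\eps=\eps^{-1}(\lambda^{-1}q-1)\in F_\eps$$
tends to $h$ as $\eps\to 0$.

Take the expressions in $h,E,\Phi$ which form a basis of $F$, and replace $h$ by $h_\eps$ and $E$ by $e$. The resulting elements are in $F_\eps$, because this algebra is stable under $e$ and $\Phi$. They converge to a basis of $F$, so they are linearly independent for small $\eps$. Thus $F_\eps=F$.
\end{proof}

So all compact Lie groups, all finite quantum groups, the quantum groups $SU_q(N)$ and the duals of all finitely presented groups are quantum automorphism groups of inclusions $M_n\subset M_n\otimes M_n$.

For an adapted state, the numbers $\dim\Hom(1,v^{\otimes r})$ can be computed from the fusion rules in theorem 1. Nothing of this kind is possible in general.

\begin{theo}
For some $n$ there is a state on $M_n\otimes 1\subset M_n\otimes M_n$, whose density matrix has entries in ${\mathbb Q}(i)$, such that the function $r\mapsto\dim\Hom(1,v^{\otimes r})$ is not computable.
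\end{theo}

\begin{proof}
By the Novikov-Boone theorem (see \cite{rotman}) there is a finitely presented group $G$ with unsolvable word problem. We apply the above construction to $A=\C[G]$, with $X$ diagonal. Then $\rho$ is scalar, $R$ is spanned by matrix units, and the $S_j$ have rational entries. We can choose the $h_j$ over ${\mathbb Q}(i)$, and $\eta,\eps$ rational.

The corepresentation $v$ is a direct sum of group elements $g_1,\ldots,g_{n^4}$, which generate $G$ as a monoid. So $\dim\Hom(1,v^{\otimes r})$ is the number of words of length $r$ in these letters which are trivial in $G$. The trivial words are recursively enumerable. If their number in each length were computable, we could list all those of a given length, and this would solve the word problem.
\end{proof}

For finite graphs, undecidability results are obtained by a different method by van Dobben de Bruyn and Slofstra \cite{ds}.

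\section{Quantum graphs}

A quantum graph consists of a finite dimensional $C^*$-algebra $D$, a $\delta$-form $\varphi$, and a $*$-preserving operator $T$ on $D$ such that $m(T\otimes T)m^*=\delta^2T$. It is undirected if $T=T^*$, has no loops if $m(T\otimes 1)m^*=0$, and is tracial if $\varphi$ is a trace. Its quantum automorphism group is given by $A(D,\varphi;T)$. In the tracial case these are the definitions in \cite{frucht}, up to the normalization of the trace.

The proof below starts from the degree $T(1)$. This is a known source of invariants, see \cite{frucht}, and the work of Chirvasitu and Wasilewski \cite{cw} on generic quantum graphs.

\begin{theo}
A compact Hopf $*$-algebra is isomorphic to $A(D,\varphi;T)$ for some quantum graph if and only if it is finitely presented. It arises from a tracial quantum graph if and only if it is finitely presented and of Kac type. In both cases the quantum graph can be chosen undirected and without loops, with $D$ a full matrix algebra.
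\end{theo}

\begin{proof}
Finite presentation is necessary by \S 1. If $\varphi$ is a trace, then \eqref{kappa} gives $\kappa^2=\id$.

Conversely, let $A$ be finitely presented. We keep the notation of the proof of theorem 5, and we equip $D=M_n\otimes M_n$ with $\varphi_0$. This is a $\delta$-form with $\delta=\lambda$, and it is the trace if $A$ is of Kac type. Put $\Ad_a(x)=axa^*$, and consider the scalar product $(a|b)=\lambda^{-2}\Tr(a^*bQ_0^{-1})$. By \eqref{mQ}, with $Q_0$ in place of $Q$,
\begin{equation}\label{schur}
m(\Ad_a\otimes\Ad_b)m^*(x)=\delta^2(a|b)\,axb^*
\end{equation}

The elements $a=\lambda^{1/2}\,1\otimes e_{ij}\rho^{1/2}$ form an orthonormal basis of $1\otimes M_n$ for this scalar product, and $\sum\Ad_a=\lambda E$. This sum does not depend on the orthonormal basis, and we can use one containing $1$. By (a), the element $h$ is orthogonal to $1\otimes M_n$. We rescale it so that $(h|h)=1$, and we put
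$$T=\lambda E-\id+\Ad_h$$
Then $T=\sum\Ad_a$, with sum over an orthonormal family which is orthogonal to $1$. By \eqref{schur}, this is a quantum graph without loops. It is undirected, because $h$ is selfadjoint and commutes with $Q_0$.

Let $\alpha$ be the coaction of $A'=A(D,\varphi_0;T)$. The coaction $\gamma$ commutes with $E$ and with $\Ad_h$, so there is a morphism $\theta:A'\to A$ with $(\id\otimes\theta)\alpha=\gamma$.

Now $\alpha$ fixes $T(1)=\lambda-1+h^2$, so by (c) it fixes $h$. It therefore commutes with $\Ad_h$, and hence with $E$. Thus $\alpha$ preserves $B$, and its fixed point algebra is stable under $E$ and $\Phi$. By (b) this algebra contains $F$. Step (I) in the proof of theorem 5 shows that $\theta$ is an isomorphism.
\end{proof}

If $G$ is a finitely generated group which is not finitely presented, then $\C[G]$ is not finitely presented, because its ideal of relations is the union of a strictly increasing chain. So the dual of $G$ is a compact matrix quantum group of Kac type which is not the quantum automorphism group of any quantum graph, nor of any inclusion.

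\end{document}
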